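\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}

\title{Pencils of Lines and the Exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\disc}{disc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Problem}

\begin{document}
\maketitle

\begin{abstract}
Rudnev asked how many four-rich points can be determined by four pencils of $n$ lines with non-collinear centres. Roche-Newton and Warren proved the upper bound $O(n^{11/6})$ in the real plane, and the known constructions have exponent $3/2$. For centres in general position we lower the upper bound to $n^{1.78+o(1)}$.

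We also show that, when three of the centres may be collinear, the question of whether the exponent is $3/2$ is an arithmetic one. Over $\F_q((t))$, with $q$ a square, the answer is no: we construct pencils with $n^{3/2+c}$ four-rich points. Over $\R$, either such pencils exist, or all number fields of large degree with a real embedding have root discriminant at least $48.65$. The Odlyzko--Serre bound, which assumes the Generalised Riemann Hypothesis, gives only $44.76$.
\end{abstract}

\section{Introduction}

A set of $n$ lines through a common point of a projective plane is called an \emph{$n$-pencil}, and the common point is its \emph{centre}. A point is \emph{$4$-rich} for four given pencils if it lies on a line of each. Four $n$-pencils with collinear centres can have $\Omega(n^2)$ such points, as the rows, columns and diagonals of a square grid show. Rudnev posed the following two problems about the remaining cases in the real plane (see \cite{ARS,RNW}).

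\begin{pro}\label{p1}
Determine the largest number of $4$-rich points of four $n$-pencils whose centres are not all on one line.
\end{pro}

\begin{pro}\label{p2}
Do the same for centres in general position, that is, with no three on a line.
\end{pro}

Chang and Solymosi \cite{CS} obtained the first power saving, $O(n^{47/24})$. Roche-Newton and Warren \cite{RNW} improved this to $O(n^{11/6})$, which to our knowledge is the best published bound for either problem (see also \cite{KW}). The exponent $12/7$ of Solymosi and Zahl \cite{SZ} for the Elekes--Szab\'o problem does not apply, because any three pencils are related by a group law. In the other direction, Alon, Ruzsa and Solymosi \cite{ARS} found an example for Problem \ref{p1} with $\Omega(n^{3/2})$ points. In \cite{RNW} this was raised to $\Omega(n^{3/2}\log^c n)$, and $\Omega(n^{3/2})$ was attained for Problem \ref{p2}.

Our first result is a new upper bound for Problem \ref{p2}.

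\begin{thm}\label{upper}
Four $n$-pencils in $P^2(\R)$ with centres in general position determine
\[O(n^{89/50}\log^C n)\]
$4$-rich points, where $C$ is an absolute constant.
\end{thm}

The constructions above suggest that the answer to Problem \ref{p1} could be $n^{3/2+o(1)}$. Our second result is that this is false over local fields of positive characteristic.

\begin{thm}\label{lower}
Let $q$ be an even power of a prime. There is $c=c(q)>0$ such that, for arbitrarily large $n$, there are four $n$-pencils in the plane over $\F_q((t))$, with non-collinear centres, which determine at least $n^{3/2+c}$ $4$-rich points.
\end{thm}

Finite subfields are not the cause. Here $q$ is fixed, and may be $4$, and incidence bounds of Szemer\'edi--Trotter type do hold over $\F_q((t))$ \cite{BM}. The same construction can be run in number fields, where it has the following consequence.

\begin{thm}\label{disc}
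Let $F$ be $\R$ or $\C$, and suppose that four $n$-pencils in $P^2(F)$ with non-collinear centres always determine at most $n^{3/2+o(1)}$ $4$-rich points. Fix $Q\geq 2$. Then every number field $K\subset F$ of degree $d$ and signature $(r_1,r_2)$ satisfies
\begin{equation}\label{ours}
|\disc K|\geq (252.8)^{r_1}(48.65)^{2r_2}\prod_{\Nm\fp\leq Q}\left(1+\Nm\fp^{-1/3}\right)^6 e^{-o(d)}
\end{equation}
as $d\to\infty$, the product being over the prime ideals of $K$ of norm at most $Q$.
\end{thm}

For comparison, the bound of Odlyzko and Serre \cite{Od}, in the form given by Tsfasman and Vl\u adu\c t \cite{TV}, states that under the Generalised Riemann Hypothesis (GRH)
\begin{equation}\label{grh}
|\disc K|\geq (215.3\ldots)^{r_1}(44.76\ldots)^{2r_2}\prod_{\Nm\fp\leq Q}\Nm\fp^{\,2/(\sqrt{\Nm\fp}-1)}\, e^{-o(d)}.
\end{equation}
Every place, finite or infinite, contributes strictly more to \eqref{ours} than to \eqref{grh}. So a proof of the bound $n^{3/2+o(1)}$ in Problem \ref{p1} would have to break down over $\F_4((t))$, and it would improve unconditionally on what is known under GRH.

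We do not determine the exponent over $\R$ in either problem. Theorem \ref{upper} needs general position, while the pencils behind Theorems \ref{lower} and \ref{disc} have three collinear centres.

\subsection{Notation}
We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $X\leq CY$ for a constant $C$. In Theorem \ref{shapes} and its proof, $X\lesssim Y$ means $X\ll Y\log^C(2N)$ with $C$ absolute.

\section{Connection with the sum-product problem}

Both the upper bound and the constructions come from statements of sum-product type on sparse sets.

The \emph{shape} of a triple $(a,b,c)$ of distinct reals is the number $(a-c)/(b-c)$. Jones \cite{J} proved that the triples from a finite set $A\subset\R$ have $\Omega(|A|^2/\log|A|)$ shapes. We need a version for a set of triples which may be very far from a Cartesian product.

\begin{thm}\label{shapes}
Let $T\subset\R^3$ be a set of $N$ triples, each with distinct entries. Suppose that the projection of $T$ to each coordinate plane has size at most $E$, and that the triples in $T$ have at most $n$ shapes. Then
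\[n\gtrsim\min\left\{\frac{N^2}{E^2},\ \frac{N^{22/5}}{E^{28/5}}\right\}.\]
\end{thm}

For the triples from a set $A$, both terms have order $|A|^2$. This is sharp when $A$ is an arithmetic progression.

For the constructions, let $A$ be a finite set of non-zero elements of a field, and let $G\subseteq A\times A$. The sum set and ratio set along $G$ are
\[A+_GA=\{x+y:(x,y)\in G\},\qquad A/_GA=\{x/y:(x,y)\in G\}.\]
Suppose that $A$ and these two sets have size at most $n$. Then $G$ is covered by $n$ vertical lines, by $n$ horizontal lines, by $n$ lines of slope $-1$, and by $n$ lines through the origin. As in \cite{ARS}, this gives four $n$-pencils with non-collinear centres and at least $|G|$ $4$-rich points.

We find such graphs in global fields. Let $K$ be a number field, or a function field of genus $g$ with full constant field $\F_q$. Put $D=|\disc K|^{1/2}$ in the first case and $D=q^{g-1}$ in the second. For a place $v$, let $|\cdot|_v$ be the normalised absolute value on the completion $K_v$. It is the square of the modulus if $K_v=\C$, and at a finite place with residue field of size $q_v$ it takes the value $1/q_v$ on a uniformiser. We use Lebesgue measure on $\R$, twice Lebesgue measure on $\C$, and at a finite place the Haar measure giving the valuation ring mass $1$. Set
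\[I_v=\int_{K_v}|\lambda(1+\lambda)|_v^{-2/3}\,d\lambda.\]

\begin{thm}\label{transfer}
For every $\eta>0$ and $Q\geq2$ there are $c>0$ and $r_0$ with the following property. Let $\Sigma$ be a set of $r\geq r_0$ places of $K$, containing all archimedean places, with $q_v\leq Q$ for every finite $v\in\Sigma$. Suppose that
\begin{equation}\label{hyp}
\prod_{v\in\Sigma}I_v\geq e^{\eta r}D.
\end{equation}
Then there are $n\geq e^{cr}$, $A\subset K^\times$ and $G\subseteq A\times A$ such that
\[|A|,\ |A+_GA|,\ |A/_GA|\leq n\qquad\text{and}\qquad |G|\geq n^{3/2+c}.\]
\end{thm}

The use of fields with many small places follows the recent counterexamples to the unit distance conjecture \cite{unit} and to the real sum-product conjecture \cite{BSSZ}; see also \cite{Po}. In particular, Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} use integers whose absolute values are widely spread at every place, and they also work in $\F_q((t))$. Their argument for real numbers allows any bound on the root discriminant. Ours has to compete with the discriminant, and so cannot lose a constant factor per place. The exponent $2/3$ in $I_v$ is the one in the Erd\H os--Stewart--Tijdeman heuristic for the $S$-unit equation \cite{EST}.

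The incidence bound that we use is the following.

\begin{thm}[Szemer\'edi--Trotter \cite{ST}]\label{st}
For $k\geq 2$, the number of lines containing at least $k$ points of a given set of $M$ points in $\R^2$ is $O(M^2/k^3+M/k)$.
\end{thm}

\section{Proof of Theorem \ref{upper}}

We first lift pairs of consecutive $4$-rich points to $\R^3$. Counting consecutive pairs is an idea of Solymosi \cite{So}, and is related to the proximity method of \cite{SZ}.

After a projective transformation, the pencils $\cL_1,\dots,\cL_4$ have centres
\[O_1=(1:0:0),\quad O_2=(0:1:0),\quad O_3=(0:0:1),\quad O_4=(1:1:1).\]
A line through two centres misses the other two, and so contains at most $n$ $4$-rich points. Let $S$ be the set of $4$-rich points on none of these six lines, so that $|S|\leq n^2$. The coordinates of a point $(a:b:c)\in S$ are distinct and non-zero. The lines joining it to $O_1,O_2,O_3,O_4$ are parametrised by $b/c$, $a/c$, $a/b$ and the shape of $(a,b,c)$, respectively.

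\begin{lem}\label{lift}
If $|S|\geq 2n$, there is a set $T$ satisfying the hypotheses of Theorem \ref{shapes} with $|S|/4\leq N\leq|S|$ and $E=26n^3/|S|$.
\end{lem}

\begin{proof}
Remove $O_4$ from each line of $\cL_4$ that meets $S$. Call the open segment between two consecutive points of $S$ on one of the resulting affine lines a \emph{gap}. There are at least $|S|-n\geq|S|/2$ gaps. Each line of $\cL_1\cup\cL_2\cup\cL_3$ crosses at most $n$ of them. Hence at least $|S|/4$ gaps are crossed by at most $12n^2/|S|$ of these lines. Call such gaps \emph{short}.

Let $P,P'$ be the endpoints of a short gap, in either order. Since $P,P',O_4$ are distinct and collinear, there is a unique $(a,b,c)\in\R^3$ with
\[P=(a:b:c),\qquad P'=(a+1:b+1:c+1).\]
Let $T$ be the set of these triples, one for each short gap. Different gaps give different triples, and the triples have at most $|\cL_4|=n$ shapes.

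The lines $O_3P$ and $O_3P'$ are distinct members of $\cL_3$. One of the two arcs between them in the cyclic order contains at most $12n^2/|S|$ other members. So the pair
\[(s,s')=\left(\frac ab,\frac{a+1}{b+1}\right)\]
takes at most $2n(12n^2/|S|+1)\leq 26n^3/|S|$ values on $T$. As $s\neq s'$, this pair determines $b=(s'-1)/(s-s')$ and $a=sb$. This bounds one projection of $T$, and $\cL_1$ and $\cL_2$ bound the other two in the same way.
\end{proof}

The next lemma adapts the standard count of collinear triples in a grid \cite{ER}.

\begin{lem}\label{triples}
Let $U$ be a finite set of real triples, each with distinct entries, having at most $n$ shapes. Let $A,B,C$ be the projections of $U$ to the three axes, and suppose that its projections to the coordinate planes have size at most $F$. Then
\[\frac{|U|^2}{n}\ll(|A||B||C|)^{4/3}\log(2|U|)+F^2.\]
\end{lem}

\begin{proof}
By Cauchy--Schwarz, at least $|U|^2/n$ pairs $(a,b,c),(a',b',c')\in U$ have equal shapes. For such a pair the points $(a,a')$, $(b,b')$, $(c,c')$ are distinct and lie on a line $l$. Let $\alpha_l,\beta_l,\gamma_l$ be the numbers of points of $A^2,B^2,C^2$ on $l$.

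If $\alpha_l=1$, then the pair is determined by $(b,c)$ and $(b',c')$. So at most $3F^2$ pairs have $\min(\alpha_l,\beta_l,\gamma_l)=1$. By H\"older's inequality, the number of other pairs is at most
\[\Big(\sum_{\alpha_l\geq2}\alpha_l^3\Big)^{1/3}\Big(\sum_{\beta_l\geq2}\beta_l^3\Big)^{1/3}\Big(\sum_{\gamma_l\geq2}\gamma_l^3\Big)^{1/3}.\]
Since $\alpha_l\leq|A|\leq|U|$, Theorem \ref{st} and dyadic summation bound the first sum by $O(|A|^4\log(2|U|))$. The other two are similar.
\end{proof}

Lemma \ref{triples} is weak when the projections to the axes are large. We show that in this case $T$ has a small dense piece, to which the lemma can be applied instead. The piece is found by resampling one coordinate, as in the proof of the Zhang--Yeung information inequality \cite{ZY}.

\begin{proof}[Proof of Theorem \ref{shapes}]
Put $\Delta=N/E$. Below, $\{i,j,k\}=\{1,2,3\}$. By dyadic pigeonholing there are numbers $d_i,\Delta_i\geq1$ and a set $T'\subseteq T$ with $|T'|\gtrsim N$ such that, for every $p\in T'$ and every $i$,
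\begin{itemize}
\item the number of points of $T$ agreeing with $p$ in coordinate $i$ lies in $[d_i,2d_i)$;
\item the number of points of $T$ agreeing with $p$ in coordinates $j$ and $k$ lies in $[\Delta_i,2\Delta_i)$.
\end{itemize}
Define
\[\omega_i=\frac{d_i}{\Delta_j\Delta_k},\qquad \omega=\omega_1\omega_2\omega_3.\]
Counting points of $T$ gives three facts about the points of $T'$.
\begin{enumerate}
\item[(i)] Coordinate $i$ takes at most $N/d_i$ values.
\item[(ii)] The pair of coordinates $j,k$ takes at most $N/\Delta_i$ values.
\item[(iii)] Once coordinate $i$ is fixed, coordinate $j$ takes at most $2d_i/\Delta_k=2\Delta_j\omega_i$ values.
\end{enumerate}
We have $|T'|\leq2\Delta_iE$. Also (i) and (iii) give $|T'|\leq(N/d_i)\cdot4\Delta_j\Delta_k\omega_i^2=4N\omega_i$. Therefore
\begin{equation}\label{basic}
\Delta_i\gtrsim\Delta,\qquad 1\lesssim\omega_i\lesssim\omega.
\end{equation}

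We first apply Lemma \ref{triples} to $T'$. Using (i) and $d_1d_2d_3=\omega(\Delta_1\Delta_2\Delta_3)^2\gtrsim\omega\Delta^6$, we get
\begin{equation}\label{first}
n\gtrsim\min\left\{\Delta^2,\ \frac{\omega^{4/3}\Delta^8}{N^2}\right\}.
\end{equation}

We next prove a bound which is strong when $\omega$ is small, namely
\begin{equation}\label{second}
n\gtrsim\Delta^2/\omega^2.
\end{equation}
Let $\cQ$ be the set of quadruples $(a,b,c,w)$ with $(a,b,c),(a,b,w)\in T'$. By (ii) and Cauchy--Schwarz, $|\cQ|\gtrsim N\Delta_3$. For a pair $(c,w)$, let $m(c,w)$ be the number of quadruples in $\cQ$ ending in $(c,w)$. Let $\alpha(c,w)$ and $\beta(c,w)$ be the numbers of values of $a$ and of $b$ occurring in them. Then $m\leq\alpha\beta$, and (i) and (iii) give
\[\sum\alpha\leq\frac N{d_1}(2\Delta_3\omega_1)^2=\frac{4N\Delta_3\omega_1}{\Delta_2},\qquad \sum\beta\leq\frac{4N\Delta_3\omega_2}{\Delta_1},\]
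with sums over all pairs $(c,w)$. Call a pair with $m(c,w)\geq1$ \emph{good} if
\[\alpha(c,w)\leq\frac{4m(c,w)}{|\cQ|}\sum\alpha\qquad\text{and}\qquad\beta(c,w)\leq\frac{4m(c,w)}{|\cQ|}\sum\beta.\]
The pairs failing a given one of these conditions account for at most $|\cQ|/4$ quadruples, so the good pairs account for at least $|\cQ|/2$. For a good pair, $m\leq\alpha\beta$ yields
\begin{equation}\label{good}
m(c,w)\geq\frac{|\cQ|^2}{16\sum\alpha\sum\beta}\gtrsim\frac{\Delta_1\Delta_2}{\omega_1\omega_2}.
\end{equation}

By (i), we can fix $w$ so that
\[U=\{(a,b,c):(a,b,c,w)\in\cQ,\ (c,w)\text{ is good}\}\subseteq T'\]
has size at least $|\cQ|d_3/(2N)\gtrsim d_3\Delta_3$. On $U$ the pair $(a,b)$ takes at most $2d_3$ values, and each has at most $2\Delta_3$ extensions. So, up to logarithmic factors,
\[|U|\quad\text{equals}\quad d_3\Delta_3=\Delta_1\Delta_2\Delta_3\omega_3.\]
Let $A,B,C$ be the projections of $U$ to the axes. From (iii) and \eqref{good},
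\[|A|\leq2\Delta_1\omega_3,\qquad|B|\leq2\Delta_2\omega_3,\qquad|C|\lesssim\frac{|U|\omega_1\omega_2}{\Delta_1\Delta_2}\lesssim\Delta_3\omega.\]
With \eqref{basic}, this gives
\[\frac{|U|^2}{(|A||B||C|)^{4/3}}\gtrsim\frac{(\Delta_1\Delta_2\Delta_3)^{2/3}}{\omega_3^{2/3}\omega^{4/3}}\gtrsim\frac{\Delta^2}{\omega^2}.\]
Using (iii) again, the pairs $(a,b)$, $(a,c)$ and $(b,c)$ take on $U$ at most
\[2d_3\lesssim\frac{|U|}{\Delta_3},\qquad 2|A|\Delta_3\omega_1\lesssim\frac{|U|\omega_1}{\Delta_2},\qquad 2|B|\Delta_3\omega_2\lesssim\frac{|U|\omega_2}{\Delta_1}\]
values respectively. So Lemma \ref{triples} applies to $U$ with $F\lesssim|U|\omega/\Delta$, and \eqref{second} follows.

If the first term in \eqref{first} is the smaller, we are done. Otherwise we substitute $\omega\gtrsim\Delta/n^{1/2}$ from \eqref{second} into the second term. This gives $n^5\gtrsim\Delta^{28}/N^6=N^{22}/E^{28}$.
\end{proof}

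We return to the pencils, and may assume that $|S|\geq2n$. Lemma \ref{lift} and Theorem \ref{shapes} show that, up to powers of $\log n$, either $|S|^4\ll n^7$ or
\[|S|^{22}\ll n^5\left(\frac{n^3}{|S|}\right)^{28},\quad\text{that is,}\quad|S|^{50}\ll n^{89}.\]
Since $7/4<89/50$, and at most $6n$ $4$-rich points lie outside $S$, Theorem \ref{upper} follows. \qed

\section{Proof of Theorem \ref{lower}}

We first prove Theorem \ref{transfer}, and then apply it to curves with many rational points.

The first lemma reduces the task to finding a set with many solutions of $x+y=z$ which expands some other set only a little under multiplication. It builds two graphs. One is large when the solutions lie on few lines through the origin, and the other when they lie on many. We never need to know which case occurs, and this spares us any estimate for regulators or class numbers.

\begin{lem}\label{two}
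Let $A_0,C$ be finite non-empty sets of non-zero elements of an infinite field, and let $S=\{(x,y)\in A_0^2:x+y\in A_0\}$. Suppose that, for some $M\geq1$,
\begin{equation}\label{crit}
\frac{|S|}{|A_0|}\geq M\log(2|A_0|)\max\left\{|C|,\frac{|CA_0|}{|C|}\right\}.
\end{equation}
Then there are $n\leq2|A_0|^2|C|$, a set $A$ of non-zero elements and $G\subseteq A\times A$ such that $A$, $A+_GA$ and $A/_GA$ have size at most $n$, and $|G|\gg M^{1/2}n^{3/2}$.
\end{lem}

\begin{proof}
Suppose first that $B$ is a finite set of non-zero elements and that $H\subseteq B\times B$ has $B+_HB\subseteq B$ and $B/_HB=R\neq\emptyset$. Put $n=2\max(|B|,|R|)$ and $k=\lceil|R|/|B|\rceil$, so that $n/2\leq k|B|\leq n$. Choose non-zero $u_1,\dots,u_k$ with the sets $u_iB$ disjoint, and let $A=\bigcup u_iB$ and $G=\bigcup u_iH$. Then $A$, $A+_GA$ and $A/_GA$ have size at most $n$, and
\[|G|=k|H|\gg\rho(B,H)\,n^{3/2},\qquad\text{where}\qquad\rho(B,H)=\frac{|H|}{|B|\max(|B|,|R|)^{1/2}}.\]
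It remains to find such a pair with $\rho\gg M^{1/2}$.

A line through the origin contains at most $|A_0|$ points of $S$. Let $R=A_0/_SA_0$, and choose one point of $S$ with each ratio in $R$. Let $S'$ consist of the dilates of the chosen points by the elements of $C$, so that $|S'|=|R||C|$. Both $(A_0,S)$ and $(CA_0,S')$ are pairs of the above kind, with ratio set $R$. If $|R|\geq|CA_0|$, then
\[\rho(A_0,S)\,\rho(CA_0,S')=\frac{|S||C|}{|A_0||CA_0|}\gg M.\]
If $|R|<|CA_0|$, then
\[\rho(A_0,S)\geq\frac{|S|}{|A_0||CA_0|^{1/2}}\gg M,\]
because $|CA_0|^{1/2}$ is at most the maximum in \eqref{crit}. The bound on $n$ follows from $|R|\leq|A_0|^2$.
\end{proof}

We now evaluate the integrals $I_v$, which are local beta integrals (compare \cite{FW}):
\begin{equation}\label{local}
I_v=\begin{cases}
3\,\Gamma(1/3)^2/\Gamma(2/3)=15.8997\ldots&\text{if }K_v=\R,\\
2\pi\,\Gamma(1/3)^3/\Gamma(2/3)^3=48.651\ldots&\text{if }K_v=\C,\\
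(1+q_v^{-1/3})^3&\text{if }v\text{ is finite.}
\end{cases}
\end{equation}
The measure $|\lambda(1+\lambda)|_v^{-2/3}d\lambda$ is invariant under the M\"obius maps permuting $0,-1,\infty$. So in the real case each of three intervals contributes $B(1/3,1/3)$. The complex case is the case $a=b=1/3$ of the classical formula
\[\int_{\C}|z|^{2a-2}|1+z|^{2b-2}\,dx\,dy=\pi\frac{\Gamma(a)\Gamma(b)\Gamma(1-a-b)}{\Gamma(1-a)\Gamma(1-b)\Gamma(a+b)}.\]
At a finite place put $u=q_v^{-1/3}$. The set $|\lambda|_v=|1+\lambda|_v=1$ contributes $1-2u^3$. Each of the residue discs of $0,-1,\infty$ contributes $(1-u^3)\sum_{j\geq1}u^j=u+u^2+u^3$. The total is $(1+u)^3$.

Let $K$ and $\Sigma$ be as in Theorem \ref{transfer}. No constant below depends on $K$ or $\Sigma$. By \eqref{hyp} and \eqref{local}, $D\leq49^r$. If $K$ is a number field of degree $d$, then $d/2\leq r\leq(Q+1)d$. If $K$ is a function field, then $q\leq Q$ and $g\leq6r+1$.

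Let $\cO$ be the ring of elements of $K$ which are integral outside $\Sigma$. We embed it in $K_\Sigma=\prod_{v\in\Sigma}K_v$ and write $\|x\|=\prod_{v\in\Sigma}|x_v|_v$. Define $\ell\in K_\Sigma$ as follows. For a number field, $\ell_v=e$ at archimedean places and $\ell_v=1$ at finite places. For a function field, $\ell_v$ is the inverse of a uniformiser at every $v\in\Sigma$. In both cases
\begin{equation}\label{ell}
e^{r/(Q+1)}\leq\|\ell\|\leq(e^2Q)^r.
\end{equation}

Let $f$ be a smooth, non-negative, compactly supported function on $(0,\infty)$ or on $(0,\infty)^3$. It defines a function on $K_\Sigma^k$, with $k=1$ or $k=2$ respectively, by
\[\Phi(x)=\prod_{v\in\Sigma}f(|x_v|_v)\qquad\text{or}\qquad\Phi(x,y)=\prod_{v\in\Sigma}f(|x_v|_v,|y_v|_v,|x_v+y_v|_v).\]
Here $f$ is taken to vanish when an argument is zero.

\begin{lem}\label{count}
There is $L_0=L_0(f,Q)$ such that, for all integers $L\geq L_0$,
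\[\sum_{z\in\cO^k}\Phi(z/\ell^L)=\theta\left(\frac{\|\ell\|^L}{D}\right)^k\int_{K_\Sigma^k}\Phi\qquad\text{with }\ \frac12\leq\theta\leq\frac32.\]
\end{lem}

\begin{proof}
Write $\fp_v$ for the maximal ideal at a finite place $v$. There is an integer $b=b(f)\geq 1$ such that the factor of $\Phi$ at each finite place is supported on $(\fp_v^{-b})^k$ and invariant under translation by $(\fp_v^{b})^k$.

Let $K$ be a function field, and let $Z$ be the divisor $\sum_{v\in\Sigma}v$. If $L\geq b+13$, then $\deg((L-b)Z)>2g-2$. By Riemann--Roch, the functions with poles bounded by $(L+b)Z$ map onto $\prod_v\fp_v^{-L-b}/\fp_v^{-L+b}$, with fibres of size $q^{(L-b)\deg Z+1-g}$. This is $1/D$ times the measure of one class, so the formula holds with $\theta=1$.

Let $K$ be a number field of degree $d$, and let $\fb$ be the product of the $b$-th powers of the prime ideals in $\Sigma$. Write $\Phi=\Phi_\infty\Phi_{\rm fin}$. We may assume that $\Phi_\infty$ is not identically zero. The sum runs over $(\fb^{-1})^k$, and $\Phi_{\rm fin}$ is constant on cosets of $\fb\times\dots\times\fb$ ($k$ factors). The lattice $\fb$ has covolume $D\,\Nm\fb$ in $K\otimes\R$. By Poisson summation, the sum of $\Phi_\infty(e^{-L}z)$ over any one coset is
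\begin{equation}\label{poisson}
\left(\frac{e^{Ld}}{D\,\Nm\fb}\right)^k\Big(\widehat\Phi_\infty(0)+\mathcal E\Big),\qquad|\mathcal E|\leq\sum_{0\neq\xi\in(\fb^*)^k}|\widehat\Phi_\infty(e^L\xi)|,
\end{equation}
where $\fb^*$ is the dual of $\fb$ under the trace form.

For $\xi\in K\otimes\R$ put $P(\xi)=\prod_\tau(1+|\tau\xi|)$, where $\tau$ runs over the $d$ embeddings of $K$ in $\C$. Each factor of $\Phi_\infty$ is one of two fixed smooth compactly supported functions. Hence
\[|\widehat\Phi_\infty(\xi_1,\dots,\xi_k)|\leq C_1^d\,\widehat\Phi_\infty(0)\prod_jP(\xi_j)^{-4},\qquad C_1=C_1(f).\]
Every non-zero $\xi\in\fb^*$ has $\prod_\tau|\tau\xi|\geq(D^2\,\Nm\fb)^{-1}\geq C_2^{-d}$, with $C_2=C_2(f,Q)$. This has two consequences. First, $P(e^L\xi)\geq(e^L/C_2)^d$. Second, the points of $C_2\fb^*$ are $1$-separated in the norm $\max_\tau|\tau\xi|$. The open balls of radius $1/2$ about them are disjoint and have measure at least $1$, and $P$ varies on each by a factor of at most $2^d$. Since $\int P^{-2}\leq O(1)^d$, we obtain $\sum_{\xi\in\fb^*}P(C_2\xi)^{-2}\leq C_3^d$ with $C_3$ absolute. Thus, for $e^L\geq C_2$,
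\[\sum_{0\neq\xi\in\fb^*}P(e^L\xi)^{-4}\leq(C_2^2C_3e^{-2L})^d.\]
So $|\mathcal E|\leq\widehat\Phi_\infty(0)/2$ once $L\geq L_0(f,Q)$. Finally, multiply \eqref{poisson} by $\Phi_{\rm fin}$ and sum over the cosets. By the Chinese remainder theorem, the values of $\Phi_{\rm fin}$ on the cosets sum to $(\Nm\fb)^k\int\Phi_{\rm fin}$.
\end{proof}

The sets $A_0$ and $C$ will have the form
\[\cB(L,W,X)=\left\{x\in\cO:\ e^{-W}\leq|x/\ell_v^L|_v\leq e^W\text{ for all }v\in\Sigma,\ \ \|x\|\leq X\right\}.\]
These sets multiply well:
\begin{equation}\label{mult}
\cB(L,W,X)\,\cB(L',W',Y)\subseteq\cB(L+L',W+W',XY).
\end{equation}
Define
\[V_v(W)=\int\frac{dx}{|x|_v},\qquad J_v(W)=\iint\frac{dx\,dy}{|xy(x+y)|_v^{2/3}}.\]
The first integral is over $|x|_v\in[e^{-W},e^W]$, and the second is over the pairs for which $|x|_v$, $|y|_v$ and $|x+y|_v$ all lie in this interval. Let $V(W)$ and $J(W)$ be the products over $v\in\Sigma$.

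Directly, $V_v(W)=\kappa_vW+O(1)$ with $\kappa_v>0$. The substitution $y=\lambda x$ turns the integrand of $J_v$ into $|\lambda(1+\lambda)|_v^{-2/3}\,d\lambda\,dx/|x|_v$. For fixed $\lambda\neq0,-1$, the integral in $x$ lies between $V_v(W)-O_\lambda(1)$ and $V_v(W)$. By dominated convergence,
\begin{equation}\label{limit}
J_v(W)/V_v(W)\to I_v\qquad\text{as }W\to\infty.
\end{equation}
At a finite place these quantities depend only on $q_v$, so the convergence is uniform over the places we consider.

\begin{lem}\label{boxes}
Let $W\geq2$ and $0<\epsilon<1$. If $L$ and $r$ are sufficiently large in terms of $W,\epsilon,Q$, then the following hold.
\begin{enumerate}
\item[(a)] For all $X>0$ we have $|\cB(L,W,X)|\leq2XV(W+1)/D$.
\item[(b)] For some $X$ we have $|\cB(L,W,X)|\geq\frac14e^{-2\epsilon r}XV(W-1)/D$.
\item[(c)] For some $X$, the number of pairs $(x,y)$ with $x,y,x+y\in\cB(L,W,X)$ is at least $\frac14e^{-4\epsilon r}X^2J(W-1)/D^2$.
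\end{enumerate}
In (b) and (c) we can take $e^{-Wr}\leq X/\|\ell\|^L\leq e^{(W+1)r}$.
\end{lem}

\begin{proof}
Let $\chi_W:(0,\infty)\to[0,1]$ be smooth, equal to $1$ where $|\log t|\leq W-1$, and equal to $0$ where $|\log t|\geq W$. For (a), apply Lemma \ref{count} with $f(t)=\chi_{W+1}(t)/t$. Each element of $\cB(L,W,X)$ contributes at least $\|\ell\|^L/X$ to the sum.

For (b) take $k=1$ and $f(t)=\chi_W(t)/t$. For (c) take $k=2$ and $f(t_1,t_2,t_3)=\prod_i\chi_W(t_i)t_i^{-2/3}$. Then $\int\Phi$ is at least $V(W-1)$ or $J(W-1)$ respectively, and is positive. Under the probability measure proportional to $\Phi$, the quantity $\log\|x\|$ is a sum of $r$ independent variables with values in $[-W,W]$. Let $\mu$ be its mean. By Hoeffding's lemma,
\[\int\Phi\,\|x\|^s\leq e^{s\mu+s^2W^2r/2}\int\Phi\qquad(s\in\R).\]
When $k=2$, the same holds for $y$ and $x+y$ with the same $\mu$, since $\Phi$ is symmetric in $x$, $y$ and $-x-y$.

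Give $z\in\cO^k$ the weight $\Phi(z/\ell^L)$. Apply Lemma \ref{count} to $f$, and also to $f$ multiplied by the $s$-th power of one argument, with $s=\pm\epsilon/W^2$. By Markov's inequality, the points violating
\begin{equation}\label{typical}
\big|\log\|x/\ell^L\|-\mu\big|\leq\epsilon r
\end{equation}
carry a proportion at most $6\exp(-\epsilon^2r/(2W^2))$ of the weight. The same is true for $y$ and $x+y$ when $k=2$. For large $r$, the points satisfying all these conditions therefore have total weight at least $\frac14(\|\ell\|^L/D)^k\int\Phi$. By \eqref{typical}, each has weight at most $e^{-k(\mu-\epsilon r)}$. Both (b) and (c) follow with $X=\|\ell\|^Le^{\mu+\epsilon r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
We may assume $\eta<1$. Put $\epsilon=\eta/16$. The parameters $W,W',L',L$ are chosen in that order, and depend only on $\eta$ and $Q$. Using \eqref{limit} and the linear growth of $V_v$, choose $W$ and then $W'$ so that
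\[J_v(W-1)\geq e^{-\epsilon}I_vV_v(W+1),\qquad V_v(W+W'+1)\leq e^\epsilon V_v(W'-1)\]
for all $v\in\Sigma$.

Fix $L'$ large, and let $C=\cB(L',W',Y)$ be given by Lemma \ref{boxes}(b). By Lemma \ref{boxes}(a) and \eqref{ell}, $|C|\leq e^{O(r)}$. Then let $A_0=\cB(L,W,X)$ be given by Lemma \ref{boxes}(c). By \eqref{ell}, we can fix $L$ so large that $X\geq|C|$. We also have $|A_0|\leq e^{O(r)}$.

Let $S$ be as in Lemma \ref{two}. Parts (a) and (c) of Lemma \ref{boxes}, with \eqref{hyp}, give
\[\frac{|S|}{|A_0|}\geq\frac{e^{-4\epsilon r}XJ(W-1)}{8DV(W+1)}\geq\frac{e^{-5\epsilon r}X}{8D}\prod_{v\in\Sigma}I_v\geq\frac18e^{(\eta-5\epsilon)r}X.\]
Parts (a) and (b), with \eqref{mult}, give
\[\frac{|CA_0|}{|C|}\leq8e^{2\epsilon r}X\,\frac{V(W+W'+1)}{V(W'-1)}\leq8e^{3\epsilon r}X.\]
Since $\eta-8\epsilon=\eta/2$ and $\log(2|A_0|)=O(r)$, condition \eqref{crit} holds with $M=e^{\eta r/3}$ for large $r$. Lemma \ref{two} now gives $n\leq e^{O(r)}$ and $|G|\gg e^{\eta r/6}n^{3/2}$. Hence $|G|\geq n^{3/2+c}$ for some $c=c(\eta,Q)>0$. Since $|G|\leq n^2$, we also have $n\gg e^{\eta r/3}$.
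\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We first check that
\begin{equation}\label{compare}
3\log(1+q^{-1/3})>\frac{\log q}{\sqrt q-1}\qquad\text{for all }q>1.
\end{equation}
Write $q=e^{6x}$ and use $\log(1+u)\geq2u/(2+u)$ for $u\geq0$. It is then enough to show that $e^{3x}-1>x(2e^{2x}+1)$ for $x>0$. The linear terms of the two power series agree, and for $j\geq2$ the coefficients of $x^j/j!$ satisfy $3^j>j2^j$.

When $q$ is a square, there are function fields $K$ with full constant field $\F_q$ whose genus $g$ tends to infinity and whose number $r$ of places of degree one satisfies $r/g\to\sqrt q-1$ \cite{Ih,GS}. Let $\Sigma$ be the set of these places. By \eqref{local} and \eqref{compare},
\[\frac1r\log\Big(D^{-1}\prod_{v\in\Sigma}I_v\Big)\longrightarrow3\log(1+q^{-1/3})-\frac{\log q}{\sqrt q-1}>0.\]
So Theorem \ref{transfer} applies for large $g$, with $Q=q$ and a fixed $\eta>0$. Completing at a place of degree one embeds $K$ in $\F_q((t))$. The graphs obtained give the required pencils, as described in Section 2.
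\end{proof}

\section{Constructions in number fields}

It remains to apply Theorem \ref{transfer} in characteristic zero.

\begin{proof}[Proof of Theorem \ref{disc}]
Suppose that \eqref{ours} fails for some $Q$. Then there are $\delta>0$ and fields $K\subset F$ of arbitrarily large degree $d$ with
\[e^{2\delta d}|\disc K|\leq(252.8)^{r_1}(48.65)^{2r_2}\prod_{\Nm\fp\leq Q}\left(1+\Nm\fp^{-1/3}\right)^6.\]
Let $\Sigma$ consist of the archimedean places and the primes of norm at most $Q$. By \eqref{local}, and since $15.8997^2>252.8$, the right-hand side is at most $\prod_{v\in\Sigma}I_v^2$. As $d/2\leq r\leq(Q+1)d$, condition \eqref{hyp} holds with $\eta=\delta/(Q+1)$, and $r\to\infty$. Theorem \ref{transfer} then gives four $n$-pencils in $P^2(F)$ with non-collinear centres and at least $n^{3/2+c}$ $4$-rich points, for a fixed $c>0$ and arbitrarily large $n$. This contradicts the hypothesis.
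\end{proof}

Inequality \eqref{compare} is exactly the statement that each prime contributes more to \eqref{ours} than to \eqref{grh}. For a prime of large norm $q$, the logarithms of the two contributions have orders $q^{-1/3}$ and $q^{-1/2}\log q$.

In particular, an infinite family of number fields with root discriminant below $48.65$ would give $n^{3/2+c}$ $4$-rich points in the complex plane, and in the real plane if the fields have real embeddings. We know of no such family. For comparison, the totally complex towers of Hajir, Maire and Ramakrishna \cite{HMR} have root discriminant bounded by about $78.43$. Theorem \ref{lower} is unconditional because, over $\F_q$ with $q$ a square, the analogue of \eqref{grh} is known to be attained.

\end{document}
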